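# The exit law from a potential well by Green's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Lelièvre, Le Peutrec and Nectoux on the low-temperature exit point of the overdamped Langevin dynamics. The proof applies Green's formula to one explicit test function, and uses neither spectral theory nor the quasi-stationary distribution. It also proves more: the result holds in total variation and for every well touching the boundary, and the error $O(h^{1/4})$ improves to the optimal $O(h^{1/2})$.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$ be smooth, open, bounded and connected, with outer normal $n$ and surface measure $\sigma$. Let $f\in C^\infty(\overline\Omega)$, and let
$$dX_t=-\nabla f(X_t)\,dt+\sqrt h\,dB_t,\qquad \tau=\inf\{t\ge0: X_t\notin\Omega\}.$$
We write $\pi_x$ for the law of $X_\tau$ when $X_0=x$, and $\pi_x(F)=\mathbb E_xF(X_\tau)$. Throughout we assume:

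**(H)** $f$ is a Morse function, $\nabla f\neq0$ on $\partial\Omega$, and the restriction of $f$ to $\{z\in\partial\Omega:\partial_nf(z)>0\}$ is a Morse function.

Sublevel sets such as $\{f<\lambda\}$ are taken in $\overline\Omega$. A *well* at level $\lambda$ is a connected component $C$ of $\{f<\lambda\}$ that is contained in $\Omega$. For a well $C$, put
$$Z=\partial C\cap\partial\Omega,\qquad W=\text{the component of }\{f\le\lambda\}\text{ containing }C.$$
The basin $\mathcal A(C)\supset C$ consists of the points whose forward orbit under $\dot x=-\nabla f(x)$ stays in $\Omega$ and has its limit set in $C$.

By (G2) below, $Z$ is a finite set of nondegenerate local minima of $f|_{\partial\Omega}$ at which $\partial_nf>0$. For $z\in Z$ set
$$p_z=\frac{\kappa_z}{\sum_{y\in Z}\kappa_y},\qquad \kappa_z=\frac{\partial_nf(z)}{\sqrt{\det\operatorname{Hess}(f|_{\partial\Omega})(z)}}.$$
When $d=1$, $\sigma$ is counting measure and the determinant is $1$.

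A critical point $y$ of index one is a *separating saddle point* if the two local components of $\{f<f(y)\}$ near $y$ lie in different components of $\{f<f(y)\}$.

### 1.2 Known results

Suppose first that $\partial_nf>0$ on $\partial\Omega$ and that $f$ has a single critical point. Matkowsky and Schuss [MS] derived formally that $\pi_x$ is asymptotically proportional to $\partial_nf\,e^{-2f/h}d\sigma$. Proofs and non-reversible extensions are due to Kamin [K], Day [D2] and Perthame [P]. Freidlin–Wentzell theory [FW] covers general landscapes, but only on the logarithmic scale.

For several critical points, the best result I know is the main theorem of [LLN]. For a local minimum $y\in\Omega$, let $H_f(y)$ be the infimum of $\max_\gamma f$ over paths $\gamma$ in $\overline\Omega$ from $y$ to $\partial\Omega$. Let $C(y)$ be the component of $\{f<H_f(y)\}$ containing $y$. It is path connected, so it cannot meet $\partial\Omega$, and it is therefore a well. The hypotheses of [LLN] are:

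- **(A0)** (H) holds and $f$ has a local minimum in $\Omega$.
- **(A1)** Exactly one of the sets $C(y)$, called $C_{\max}$, maximizes the depth $\max_{\overline C}f-\min_{\overline C}f$.
- **(A2)** $\partial C_{\max}\cap\partial\Omega\ne\emptyset$.
- **(A3)** $\partial C_{\max}\cap\partial\Omega\subset\operatorname{argmin}_{\partial\Omega}f$.
- **(A4)** $\partial C_{\max}$ contains no separating saddle point.

**Theorem A** ([LLN, Theorem 1]). *Assume (A0)–(A3). Let $C=C_{\max}$ and*
$$Y=\{z\in\operatorname{argmin}_{\partial\Omega}f:\ \partial_nf(z)>0\}\supset Z.$$
*Let $\Sigma_z\ni z$, $z\in Y$, be pairwise disjoint open subsets of $\partial\Omega$, and let $F$ be bounded and measurable on $\partial\Omega$. As $h\to0$, uniformly for $x$ in a compact subset of $\mathcal A(C)$:*

1. *For some $c>0$,*
$$\pi_x(F)=\sum_{z\in Y}\pi_x(F1_{\Sigma_z})+O(e^{-c/h}),\qquad \sum_{z\in Y\setminus Z}\pi_x(F1_{\Sigma_z})=O(h^{1/4}).$$
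2. *If $z\in Z$ and $F$ is smooth near $z$, then $\pi_x(F1_{\Sigma_z})=p_zF(z)+O(h^{1/4})$.*
3. *Under (A4), the $O(h^{1/4})$ in item 1 is $O(e^{-c/h})$. The one in item 2 is $O(h)$ and has a full asymptotic expansion in powers of $h$.*

The proof in [LLN] starts from the same statement for the quasi-stationary initial law. That statement is the main theorem of the companion paper [DLLN1], where it is obtained by semiclassical analysis of Witten Laplacians on functions and on 1-forms. It is then transferred to a fixed starting point using a spectral gap, an approximation of the principal eigenfunction, and a leveling estimate. I know of no other proof. The related works [DLLN2, LLN2] also treat exponentially unlikely exit points, but for a single interior critical point.

### 1.3 What is new

We prove Theorem A directly, through the following stronger statement. Write $\varepsilon=h/2$, and let $\|\cdot\|$ be the total variation norm.

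**Theorem B.** *Assume (H), and let $C$ be any well, at level $\lambda$, with $Z\neq\emptyset$. There is an open neighbourhood $\Gamma$ of $Z$ in $\partial\Omega$ with*
$$\partial_nf>0\ \text{ on }\overline\Gamma,\qquad f>\lambda\ \text{ on }\overline\Gamma\setminus Z,\tag{1}$$
*and there are smooth functions $b_0=\partial_nf,\ b_1,b_2,\dots$ on $\overline\Gamma$, with the following property. For $M\ge0$ and small $h$, let $\mu_M$ be the probability measure proportional to*
$$1_\Gamma\,\beta_M\,e^{-f/\varepsilon}\,d\sigma,\qquad \beta_M=\sum_{j=0}^M\varepsilon^jb_j.$$
*Then, uniformly for $x$ in a compact subset of $\mathcal A(C)$:*

- **(a)** *$\|\pi_x-\mu_0\|=O(h^{1/2})$.*
- **(b)** *If $W=\overline C$, then $\|\pi_x-\mu_M\|=O(h^{M+1})$ for every $M$.*
- **(c)** *For every open neighbourhood $\Sigma$ of $W\cap\partial\Omega$ in $\partial\Omega$, there is $c>0$ with $\pi_x(\partial\Omega\setminus\Sigma)=O(e^{-c/h})$.*

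Nothing is assumed about the depth of $C$ or of its neighbours. So the exit law concentrates on $Z$ for every well touching the boundary. This is stated as the expected behaviour in [LLN, Section 4] and proved there under an extra depth hypothesis.

The proof rests on the following form of Green's formula. Let $L=\varepsilon\Delta-\nabla f\cdot\nabla$ be the generator, so that $e^{-f/\varepsilon}Lv=\varepsilon\operatorname{div}(e^{-f/\varepsilon}\nabla v)$. If $Lv=0$ in $\Omega$ and $\phi=0$ on $\partial\Omega$, then
$$\int_{\partial\Omega}v\,\varepsilon\partial_n\phi\;e^{-f/\varepsilon}d\sigma=\int_\Omega v\,L\phi\;e^{-f/\varepsilon}dx.\tag{2}$$
We take $v(x)=\pi_x(F)-\pi_{x_0}(F)$ with $x_0\in C$, which is exponentially small inside the well (Lemma 1). We take $\phi=\chi(w-1)$, where $w$ is a boundary layer at $Z$ (Lemma 2) and $\chi$ is a cutoff around $C$ (Lemma 3). The right side of (2) is then small. After normalization, the left side is $\mu_M(F)-\pi_{x_0}(F)$ up to a small error.

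**Credit.** Combining a boundary layer with Green's formula is the idea of [MS]. Layers of the form $ae^{-g/\varepsilon}$ go back to Levinson [Lev], and an equivalent eikonal equation is used in [HN, DLLN1]. Leveling by weighted energy estimates goes back to Devinatz and Friedman [DF]; see also [D1] and [LLN]. The passage from $C$ to $\mathcal A(C)$ by the Markov property is as in [LLN].

Three things make the present proof short:

- The layer is used as a test function, so we never have to show that it approximates a solution.
- The energy estimate behind leveling also gives the exponential bound (c).
- One step of gradient descent produces a cutoff that handles all critical points on $\partial C$ at once.

## 2. Preliminaries

### 2.1 Conventions and standard tools

Subtract a constant from $f$ so that $\lambda=0$, and extend $f$ to a compactly supported smooth function on $\mathbb R^d$. Neither step changes $\pi_x$. Let $\Lambda$ be a Lipschitz constant of $\nabla f$, and fix $x_0\in C$.

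In Sections 3–6, $F$ is smooth, $|F|\le1$, and $u(x)=\pi_x(F)$. Thus $u\in C^\infty(\overline\Omega)$ and
$$Lu=0\ \text{ in }\Omega,\qquad u=F\ \text{ on }\partial\Omega,\qquad |u|\le1.$$
All estimates are for small $\varepsilon$. The constants in $O(\cdot)$ and $\lesssim$, and the constants $c>0$, **do not depend on $\varepsilon$ or $F$**.

Besides the Poincaré inequality, Gronwall's lemma and the Morse lemma, we use three textbook facts.

**(T1) Interior estimate** ([E, §6.3.1], with the Sobolev embedding). If $\Delta\psi=\mathbf b\cdot\nabla\psi$ in the unit ball, then $|\nabla\psi(0)|\lesssim\|\psi\|_{L^2}$. The constant depends only on $d$ and on bounds for finitely many derivatives of $\mathbf b$. Subtracting the mean of $\psi$ and using the Poincaré inequality gives $|\nabla\psi(0)|\lesssim\|\nabla\psi\|_{L^2}$.

**(T2) Method of characteristics** ([E, §3.2], [Lee, Chapter 22]). Let $H(x,\xi)$ be smooth. Let $\xi_0$ be a smooth normal vector field along a hypersurface, with $H(y,\xi_0(y))=0$ and $\partial_\xi H(y,\xi_0(y))$ transverse to the hypersurface. Then near each point of the hypersurface there is a smooth solution of $H(x,\nabla g)=0$ with $g=0$ and $\nabla g=\xi_0$ on the hypersurface.

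**(T3) Laplace's method** ([Wo, Chapter IX]). Let $\Gamma\subset\partial\Omega$ be open. Suppose that $f\ge0$ on $\overline\Gamma$ and vanishes there exactly on a finite set $Z\subset\Gamma$ of nondegenerate minima. If $G$ is bounded, measurable and smooth near $Z$, there is a full expansion
$$\int_\Gamma Ge^{-f/\varepsilon}d\sigma\sim(2\pi\varepsilon)^{\frac{d-1}2}\Big(\sum_{z\in Z}\frac{G(z)}{\sqrt{\det\operatorname{Hess}(f|_{\partial\Omega})(z)}}+c_1\varepsilon+c_2\varepsilon^2+\cdots\Big).$$

### 2.2 Geometry

**(G1)** The well $C$ is open in $\mathbb R^d$ and closed in $\{f<0\}$, so $f=0$ on $\partial C$. Hence a connected subset of $\mathbb R^d$ on which $f<0$, and which meets $C$, lies in $C$. In particular, $C$ is forward invariant under $\dot x=-\nabla f(x)$.

**(G2)** Let $z\in Z$. Since $\nabla f(z)\ne0$, $z$ has a neighbourhood $O\subset\mathbb R^d$ in which the set where $f<0$ is connected. By (G1), *every point of $O$ where $f<0$ belongs to $C$*. Thus $f\ge0$ on $O\setminus\Omega$. It follows that $z$ is a local minimum of $f|_{\partial\Omega}$ and that $\partial_nf(z)>0$. By (H) this minimum is nondegenerate, so the compact set $Z$ is finite.

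**(G3)** For $\delta\ge0$, let $U_\delta$ be the component of $\{f<\delta\}$ containing $C$. Thus $U_0=C$, and $W\subset U_\delta$ for $\delta>0$. As $\delta\downarrow0$, the compact connected sets $\overline{U_\delta}$ decrease to a connected subset of $\{f\le0\}$ containing $W$, that is, to $W$. So *every neighbourhood of $W$ contains $\overline{U_\delta}$ for some $\delta>0$*.

For $s<\delta$, define
$$\chi_{s,\delta}=\zeta(f)\,1_{U_\delta},$$
where $\zeta:\mathbb R\to[0,1]$ is smooth, equals $1$ on $(-\infty,s]$, and vanishes on $[\frac{s+\delta}2,\infty)$. This function is smooth on $\overline\Omega$, because $f=\delta$ on the relative boundary of $U_\delta$. Its derivatives vanish on $\{f<s\}$.

## 3. Leveling

**Lemma 1.**

(i) *For every compact $K\subset\mathcal A(C)$, $\ \sup_K|u-u(x_0)|\lesssim e^{-c/\varepsilon}$.*

(ii) *Fix $\delta>0$. If $F=0$ on $U_\delta\cap\partial\Omega$, then $|u(x_0)|\lesssim e^{-c/\varepsilon}$.*

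*Proof.* Let $\delta\ge0$ and suppose that $F=0$ on $U_\delta\cap\partial\Omega$. For $\delta=0$ this is no restriction on $F$. Given a compact set $Q\subset U_\delta$, choose $s$ with $\max_Qf<s<\delta$, and put $\chi=\chi_{s,\delta}$.

Since $\chi^2u=0$ on $\partial\Omega$ and $Lu=0$, we have $\int_\Omega\nabla u\cdot\nabla(\chi^2u)\,e^{-f/\varepsilon}=0$. Equivalently,
$$\int_\Omega|\nabla(\chi u)|^2e^{-f/\varepsilon}=\int_\Omega u^2|\nabla\chi|^2e^{-f/\varepsilon}.$$
The right side is $O(e^{-s/\varepsilon})$, and $\chi=1$ near $Q$. Hence
$$\int_Q|\nabla u|^2\lesssim e^{-(s-\max_Qf)/\varepsilon}.\tag{3}$$

*Proof of (i) for $K\subset C$.* Let $x$ range over a compact subset of $C$. The function $\psi(y)=u(x+\varepsilon y)$ solves $\Delta\psi=\nabla f(x+\varepsilon y)\cdot\nabla\psi$ in the unit ball. Each derivative of the coefficient is bounded uniformly in $x$ and $\varepsilon$. By (T1), and (3) with $\delta=0$,
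$$|\nabla u(x)|\lesssim\varepsilon^{-d/2}\|\nabla u\|_{L^2(B(x,\varepsilon))}\lesssim e^{-c/\varepsilon}.$$
Since $C$ is open and connected, $K\cup\{x_0\}$ lies in a connected finite union of balls with closures in $C$. Integrating the gradient bound gives (i).

*Proof of (i) in general.* Let $\varphi_t$ be the flow of $-\nabla f$. The open sets $\varphi_t^{-1}(C)$ increase with $t$ and cover $K$, so $\varphi_T(K)\subset C$ for some $T>0$. Choose $r>0$ so that the closed $r$-neighbourhood of $\bigcup_{0\le t\le T}\varphi_t(K)$ lies in $\Omega$, and the closed $r$-neighbourhood $K'$ of $\varphi_T(K)$ lies in $C$. By Gronwall's lemma,
$$\sup_{t\le T}|X_t-\varphi_t(x)|\le e^{\Lambda T}\sqrt h\,\sup_{t\le T}|B_t|.$$
The last supremum has Gaussian tails. So, uniformly in $x\in K$, we have $\tau>T$ and $X_T\in K'$ with probability $1-O(e^{-c/\varepsilon})$. Now use $u(x)=\mathbb E_xu(X_{T\wedge\tau})$ and apply the previous case to $K'$.

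*Proof of (ii).* Take a ball $D$ centred at a point of $Z$ with $\overline D\cap\overline\Omega\subset U_\delta$. Since $u=0$ on $D\cap\partial\Omega$, its extension by zero belongs to $H^1(D)$. This extension vanishes on $D\setminus\Omega$, a fixed set of positive measure. The Poincaré inequality and (3) give $\|u\|_{L^2(D\cap\Omega)}\lesssim e^{-c/\varepsilon}$. Finally, $D\cap C$ contains a closed ball, on which $u=u(x_0)+O(e^{-c/\varepsilon})$ by (i). ∎

## 4. The boundary layer

**Lemma 2.** *There are an open neighbourhood $\Gamma$ of $Z$ in $\partial\Omega$ satisfying (1), and smooth functions $b_0=\partial_nf,b_1,\dots$ on $\overline\Gamma$, such that for each $N\ge1$ there is $w=w_\varepsilon\in C^\infty(\overline\Omega)$ with:*

(i) *$w=1$ and $\varepsilon\partial_nw=\beta_N$ on $\Gamma$;*

(ii) *$|w|\lesssim1$ and $\varepsilon|\nabla w|\lesssim|\nabla f|$ on $\overline\Omega$;*

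(iii) *$\displaystyle\int_\Omega|u-u(x_0)|\,|Lw|\,e^{-f/\varepsilon}\lesssim\varepsilon^N$.*

*Proof.* **The phase.** Near each point of $Z$, solve
$$\nabla g\cdot\nabla(f+g)=0,\qquad g=0\ \text{ and }\ \nabla g=-(\partial_nf)\,n\ \text{ on }\partial\Omega.\tag{4}$$
Here (T2) applies with $H=|\xi|^2+\xi\cdot\nabla f$: at $\xi=-(\partial_nf)n$ we have $H=0$ and $\partial_\xi H\cdot n=-\partial_nf\neq0$.

By (4), $f+g$ is constant along the integral curves of $\nabla g$. Near $Z$ these curves cross $\partial\Omega$ transversally, and at the crossing point $f+g=f\ge0$. Also, $g>0$ in $\Omega$ near $Z$, because $\partial_ng<0$. Together with (G2), this gives a relatively open neighbourhood $V$ of $Z$ in $\overline\Omega$ such that $\partial_nf>0$ on $V\cap\partial\Omega$ and
$$\nabla f\ne0,\quad g\ge0,\quad f+g\ge0\quad\text{on }V,\qquad\quad f+g>0\quad\text{on }V\setminus(C\cup Z).\tag{5}$$
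For the last inequality, note that a point of $V\setminus(C\cup Z)$ has $f\ge0$ and $g>0$ if it lies in $\Omega$, and has $f>0$ if it lies on $\partial\Omega$.

**The amplitude.** By (4), for every smooth function $a$,
$$L(ae^{-g/\varepsilon})=e^{-g/\varepsilon}(\varepsilon\Delta a-\mathcal Ta),\qquad \mathcal Ta=\nabla(f+2g)\cdot\nabla a+(\Delta g)\,a.\tag{6}$$
Solve successively
$$\mathcal Ta_0=0,\quad a_0|_{\partial\Omega}=1;\qquad\quad \mathcal Ta_j=\Delta a_{j-1},\quad a_j|_{\partial\Omega}=0\quad(j\ge1).$$
These are linear ordinary differential equations along the field $\nabla(f+2g)$, whose normal component on $\partial\Omega$ is $-\partial_nf\ne0$. So they all have smooth solutions on one neighbourhood of $Z$, and we shrink $V$ to lie in it. The sum $a=\sum_{j=0}^{N-1}\varepsilon^ja_j$ satisfies
$$\varepsilon\Delta a-\mathcal Ta=\varepsilon^N\Delta a_{N-1}.\tag{7}$$

**The layer.** Fix $\theta\in C^\infty(\overline\Omega)$ with compact support in $V$ and equal to $1$ on a relatively open neighbourhood $V'$ of $Z$. Set
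$$w=\theta\,a\,e^{-g/\varepsilon},\qquad\Gamma=V'\cap\partial\Omega,\qquad b_{j+1}=\partial_na_j\quad(j\ge0).$$
Then (1), (i) and (ii) follow from (4) and (5).

For (iii), let $A=\operatorname{supp}\nabla\theta$, a compact subset of $V\setminus Z$. Applying (6) to $\theta a$, and using (7) and $f+g\ge0$, we get
$$|Lw|\,e^{-f/\varepsilon}\lesssim\varepsilon^N+1_A\,e^{-(f+g)/\varepsilon}.$$
By (5), there is $c_0>0$ such that $f+g>c_0$ on the compact set $A\setminus C$. So $A'=\{x\in A: f(x)+g(x)\le c_0\}$ is a compact subset of $C$. On $A'$ we have $e^{-(f+g)/\varepsilon}\le1$, and $|u-u(x_0)|\lesssim e^{-c/\varepsilon}$ by Lemma 1(i). On $A\setminus A'$ we have $e^{-(f+g)/\varepsilon}\le e^{-c_0/\varepsilon}$. Since $|u-u(x_0)|\le2$ everywhere, (iii) follows. ∎

## 5. The cutoff

**Lemma 3.** *There is a smooth function $\chi=\chi_\varepsilon:\overline\Omega\to[0,1]$ that equals $1$ on a neighbourhood of $Z$ independent of $\varepsilon$, vanishes near $\partial\Omega\setminus\Gamma$, and satisfies*
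$$\ell:=\int_\Omega\big(\varepsilon|\Delta\chi|+|\nabla f||\nabla\chi|\big)e^{-f/\varepsilon}\ \lesssim\ \begin{cases}\varepsilon^{d/2}&\text{in general},\\ e^{-c/\varepsilon}&\text{if }W=\overline C.\end{cases}$$

*Proof.* The compact sets $\overline C$ and $\partial\Omega\setminus\Gamma$ are disjoint. If $W=\overline C$, then (G3) gives $\delta>0$ with $\overline{U_\delta}\cap\partial\Omega\subset\Gamma$, and $\chi=\chi_{\delta/2,\delta}$ works.

In general, consider the gradient descent step $S(x)=x-t\nabla f(x)$, with a fixed small $t\in(0,1/\Lambda]$. Put $q=f\circ S$. Taylor's formula and the chain rule give
$$q\le f-\tfrac t2|\nabla f|^2,\qquad|\nabla q|\le2\,|(\nabla f)\circ S|\le4|\nabla f|.\tag{8}$$
For $t$ small enough, $S(\partial\Omega\setminus\Gamma)$ is disjoint from $\overline C$. Moreover $S(Z)\subset C$, by (8) and (G2).

Let $\zeta:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. Since $f=0$ on $\partial C$, the function $\zeta(f/\varepsilon)1_C$ belongs to $C_c^\infty(C)$. Define
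$$\chi=\big(\zeta(f/\varepsilon)1_C\big)\circ S.$$
This function vanishes near $\partial\Omega\setminus\Gamma$. The map $S$ sends a fixed neighbourhood of $Z$ into a compact subset of $C$, so $\chi=1$ on that neighbourhood for small $\varepsilon$.

Near any point, $\chi$ coincides either with $0$ or with $\zeta(q/\varepsilon)$. So its derivatives vanish unless $q\ge-2\varepsilon$, and at such points (8) gives
$$f\ge\tfrac t2|\nabla f|^2-2\varepsilon,\qquad\varepsilon|\Delta\chi|+|\nabla f||\nabla\chi|\lesssim1+\frac{|\nabla f|^2}\varepsilon.$$
Therefore
$$\ell\lesssim\int_\Omega\Big(1+\frac{|\nabla f|^2}\varepsilon\Big)e^{-t|\nabla f|^2/(2\varepsilon)}\lesssim\int_\Omega e^{-t|\nabla f|^2/(4\varepsilon)}\lesssim\varepsilon^{d/2}.$$
The last step holds because $f$ is Morse: on $\overline\Omega$, $|\nabla f|$ is at least a constant times the distance to the finite set of critical points. ∎

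## 6. Proof of Theorem B

**Parts (a) and (b).** Fix $M\ge0$ and put $N=M+d$. Take $w$ from Lemma 2 and $\chi$ from Lemma 3, and set
$$v=u-u(x_0),\qquad\phi=\chi\,(w-1).$$
On $\partial\Omega$ we have $\phi=0$ and $\varepsilon\partial_n\phi=1_\Gamma\,\chi\beta_N$. In $\Omega$,
$$L\phi=\chi Lw+(w-1)L\chi+2\varepsilon\nabla\chi\cdot\nabla w.$$
By Lemma 2(ii), the last two terms are $O(\varepsilon|\Delta\chi|+|\nabla f||\nabla\chi|)$. Green's formula (2) and Lemma 2(iii) now give
$$\int_\Gamma\big(F-u(x_0)\big)\,\chi\,\beta_N\,e^{-f/\varepsilon}d\sigma=O(\varepsilon^N+\ell).$$
Removing the factor $\chi$ costs $O(e^{-c/\varepsilon})$, by (1) and because $\chi=1$ on a fixed neighbourhood of $Z$. By (T3), $\int_\Gamma\beta_Ne^{-f/\varepsilon}d\sigma\gtrsim\varepsilon^{(d-1)/2}$. Dividing by this integral, and using $N-\frac{d-1}2\ge M+1$, we obtain
$$|\mu_N(F)-u(x_0)|\lesssim\varepsilon^{M+1}+\varepsilon^{-(d-1)/2}\,\ell.$$

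Since $\beta_N/\beta_M=1+O(\varepsilon^{M+1})$ uniformly on $\Gamma$, we may replace $\mu_N$ by $\mu_M$. By Lemma 1(i), we may replace $u(x_0)$ by $u(x)=\pi_x(F)$. The constants do not depend on $F$, and the total variation norm is the supremum over smooth $F$ with $|F|\le1$. Hence
$$\|\pi_x-\mu_M\|\lesssim\varepsilon^{M+1}+\varepsilon^{-(d-1)/2}\,\ell.$$
The two bounds on $\ell$ in Lemma 3 give (a) and (b).

**Part (c).** By (G3), choose $\delta>0$ with $\overline{U_\delta}\cap\partial\Omega\subset\Sigma$. Take a smooth $F:\partial\Omega\to[0,1]$ that vanishes on $\overline{U_\delta}\cap\partial\Omega$ and equals $1$ outside $\Sigma$. By both parts of Lemma 1,
$$\pi_x(\partial\Omega\setminus\Sigma)\le u(x)\lesssim e^{-c/\varepsilon}.\qquad∎$$

## 7. Proof of Theorem A

First let $C$ be any well with $Z\ne\emptyset$, and let $G$ be bounded, measurable and smooth near $Z$. By (T3), each $\mu_M(G)$ has a full expansion in powers of $h$, with constant term $\sum_{z\in Z}p_zG(z)$. So Theorem B(a) gives
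$$\pi_x(G)=\sum_{z\in Z}p_zG(z)+O(h^{1/2}).\tag{9}$$
If $W=\overline C$, Theorem B(b) gives, for every $M$,
$$\pi_x(G)=\sum_{z\in Z}p_zG(z)+\sum_{j=1}^M\alpha_jh^j+O(h^{M+1}).\tag{10}$$
The coefficients $\alpha_j$ do not depend on $x$. By uniqueness of asymptotic expansions, they do not depend on $M$ either.

Now assume (A0)–(A3) and let $C=C_{\max}$. Then $Z\ne\emptyset$ and, with our normalization, $\min_{\partial\Omega}f=\lambda=0$. We need two observations.

**Claim 1: $W\cap\partial\Omega\subset Y$.** Every point of $W\cap\partial\Omega$ minimizes $f|_{\partial\Omega}$, and $\partial_nf\ne0$ at every minimizer. So the set $E$ of minimizers with $\partial_nf<0$ is closed. It is also open in $\{f\le0\}$: near a point of $E$, $f$ increases strictly along inward normals, and is therefore positive in $\Omega$. Since $W$ is connected and is not contained in $\partial\Omega$, it does not meet $E$.

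**Claim 2: if $\partial C$ contains no separating saddle point, then $W=\overline C$.** This holds for any well. Let $y\in\partial C$. In suitable coordinates centred at $y$, $f$ is either a coordinate function or, by the Morse lemma, a nondegenerate quadratic form. In the second case the index is at least one, because $y\in\partial C$.

Let $O\subset\mathbb R^d$ be a small coordinate ball, and let $O_-$ be the part of $O$ where $f<0$. The set $O_-$ meets $C$, and it is connected unless $y$ is a critical point of index one. In that case its two components lie in the same component of $\{f<0\}$, by hypothesis. So (G1) gives $O_-\subset C$ in all cases. The normal forms also show that every point of $O$ where $f\le0$ lies in $\overline{O_-}\subset\overline C$. Thus $\overline C$ is open and closed in $\{f\le0\}$, which proves the claim.

The three items of Theorem A now follow, uniformly on compact subsets of $\mathcal A(C)$, and with $h^{1/2}$ in place of $h^{1/4}$.

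1. By Claim 1, Theorem B(c) applies to $\Sigma=\bigcup_{z\in Y}\Sigma_z$ and gives the first estimate. For $z\in Y\setminus Z$, the function $G=F1_{\Sigma_z}$ vanishes near $Z$, so (9) gives the second.
2. The function $G=F1_{\Sigma_z}$ is smooth near $z$ and vanishes near the other points of $Z$. Apply (9).
3. Under (A4), Claim 2 gives $W=\overline C$. Theorem B(c) with $\Sigma=\bigcup_{z\in Z}\Sigma_z$ gives the exponential bound. Formula (10) with $G=F1_{\Sigma_z}$ gives the $O(h)$ remainder and its full expansion. ∎

## 8. Two remarks

**The other results of [LLN].** Theorems 2 and 4 of [LLN] follow in the same way from (9), (10) and Theorem B(c). In Theorem 2, $\partial C$ contains no critical point, so $W=\overline C$ by Claim 2. In Theorem 4, $C=C_1$ and $W=\overline{C_1}\cup\dots\cup\overline{C_m}$ by hypothesis. The assumption made there that $C_1$ is strictly deeper than the other $C_j$ is not needed.

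**The exponent $1/2$ is optimal.** Exit probabilities of order $\sqrt h$ were exhibited in Section 1.4 of the long version of [DLLN1]. For an explicit example, take
$$\Omega=(-1,1),\qquad f(x)=x^2(x^2-1)(2-x).$$
Then (A0)–(A3) hold, with $C_{\max}=(-1,0)$, $Z=\{-1\}$ and $Y=\{-1,1\}$. For $x\in(-1,0)$,
$$\pi_x(\{1\})=\frac{\int_{-1}^xe^{2f/h}}{\int_{-1}^1e^{2f/h}}\sim\frac{h/12}{\sqrt{\pi h}/2}=\frac{\sqrt h}{6\sqrt\pi}.$$

## References

[D1] M. V. Day, Exponential leveling for stochastically perturbed dynamical systems, *SIAM J. Math. Anal.* 13 (1982).

[D2] M. V. Day, Recent progress on the small parameter exit problem, *Stochastics* 20 (1987).

[DF] A. Devinatz, A. Friedman, Asymptotic behavior of the principal eigenfunction for a singularly perturbed Dirichlet problem; and The asymptotic behavior of the solution of a singularly perturbed Dirichlet problem, both in *Indiana Univ. Math. J.* 27 (1978).

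[DLLN1] G. Di Gesù, T. Lelièvre, D. Le Peutrec, B. Nectoux, The exit from a metastable state: concentration of the exit point distribution on the low energy saddle points, part 1, *J. Math. Pures Appl.* 138 (2020). Long version: arXiv:1902.03270.

[DLLN2] G. Di Gesù, T. Lelièvre, D. Le Peutrec, B. Nectoux, Sharp asymptotics of the first exit point density, *Ann. PDE* 5 (2019); arXiv:1706.08728.

[E] L. C. Evans, *Partial Differential Equations*, 2nd ed., AMS, 2010.

[FW] M. I. Freidlin, A. D. Wentzell, *Random Perturbations of Dynamical Systems*, 3rd ed., Springer, 2012.

[HN] B. Helffer, F. Nier, Quantitative analysis of metastability in reversible diffusion processes via a Witten complex approach: the case with boundary, *Mém. Soc. Math. Fr.* 105 (2006).

[K] S. Kamin, On elliptic singular perturbation problems with turning points, *SIAM J. Math. Anal.* 10 (1979).

[Lee] J. M. Lee, *Introduction to Smooth Manifolds*, 2nd ed., Springer, 2013.

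[Lev] N. Levinson, The first boundary value problem for $\varepsilon\Delta u+A(x,y)u_x+B(x,y)u_y+C(x,y)u=D(x,y)$ for small $\varepsilon$, *Ann. of Math.* 51 (1950).

[LLN] T. Lelièvre, D. Le Peutrec, B. Nectoux, The exit from a metastable state: concentration of the exit point distribution on the low energy saddle points, part 2, arXiv:2012.08311.

[LLN2] T. Lelièvre, D. Le Peutrec, B. Nectoux, Eyring–Kramers exit rates for the overdamped Langevin dynamics: the case with saddle points on the boundary, arXiv:2207.09284.

[MS] B. J. Matkowsky, Z. Schuss, The exit problem for randomly perturbed dynamical systems, *SIAM J. Appl. Math.* 33 (1977).

[P] B. Perthame, Perturbed dynamical systems with an attracting singularity and weak viscosity limits in Hamilton–Jacobi equations, *Trans. Amer. Math. Soc.* 317 (1990).

[Wo] R. Wong, *Asymptotic Approximations of Integrals*, SIAM, 2001.
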